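\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\An}{\mathfrak A_n}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{A counterexample and sharp bounds\\ for the slowest-shuffle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rudvalis shuffle mixes $n$ cards in order $n^3\log n$ steps. It was put forward as a candidate for the slowest shuffle, and Diaconis conjectured that the walk given by any two generators of the alternating group mixes in $O(n^3\log n)$ steps. We disprove this conjecture by giving two-move shuffles, on both the symmetric and the alternating group, with mixing time of order
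\[
 n^4\log n.
\]
We then prove that this is the exact worst case among shuffles whose move probabilities are bounded below and in which \emph{two} moves agree outside a bounded set of positions. The other moves may be arbitrary. If \emph{all} moves agree outside a bounded set, the worst case is $n^3\log n$, so the Rudvalis shuffle is the slowest of its own kind up to a constant factor.

The lower bound comes from two packets of almost equal sizes, which act like the two scales of a vernier. For the upper bounds we show that a random product of linear maps escapes from a subspace in quadratic time. This selects fewer than $n$ local random choices that connect the deck. An inequality for transporting three-cycles through those choices then controls every irreducible representation.
\end{abstract}

\tableofcontents

\section{Introduction and historical context}

\subsection{The Rudvalis shuffle and the slowest-shuffle problem}
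Fix a few permutations of a deck of $n$ cards, and at each step apply one of them at random. Assuming that the deck becomes uniform eventually, how long can this take?

Rudvalis's candidate for the slowest procedure, recorded in~\cite{Diaconis1988}, uses a fair coin to send the top card to the last or the next-to-last position. Its mixing time is $O(n^3\log n)$ by work of Hildebrand~\cite{Hildebrand}, and Wilson~\cite{Wilson} showed that this order is correct. Jiang~\cite{Jiang} recently completed its analysis by proving cutoff at $n^3\log n/(8\pi^2)$ and finding the limit profile. The symmetric walk generated by $(1\,2)$ and $(1\,2\cdots n)$ has the same order of mixing time~\cite{DSC,Wilson}.

These examples suggest a general law. Helfgott, Seress and Zuk~\cite[\S1.2]{HSZ} record it as an old conjecture of Diaconis: the walk on the alternating group given by any two generators mixes in $O(n^3\log n)$ steps. They proved this up to a power of $\log n$ for a random pair of generators.

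For worst-case generators, the general results concern the diameter. McKenzie~\cite{McKenzie} and Driscoll and Furst~\cite{DF} gave polynomial bounds when every generator has bounded support. Babai, Beals and Seress~\cite{BBS} did so when one generator moves at most $0.33n$ points, and Helfgott and Seress~\cite{HS} proved a quasipolynomial bound with no hypothesis. The mixing bounds that follow by comparison are much larger than $n^3\log n$.

We show that the conjecture fails by a factor of order $n$. We also find the true worst case in two large classes, one of which contains the Rudvalis shuffle.

\subsection{Main results}
Divide $n=2m+1$ cards into packets of sizes $m$ and $m+1$. One step of the \emph{vernier shuffle} is decided by a fair coin.
\begin{itemize}
\item Heads: in each packet, move the top card to the bottom.
\item Tails: move the bottom card of each packet to the top of the other packet.
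\end{itemize}
If $g$ is the first move and $h$ exchanges the two top cards, the second move is $hg^{-1}$.

In general, a \emph{shuffle} is a probability measure $\mu$ on $\Sn$ whose convolution powers $\mu_t$ converge to the uniform measure $\pi$ on $G$, where $G$ is $\Sn$ or the alternating group $\An$. The elements of its support are its \emph{moves}. Put
\[
 d(t)=\norm{\mu_t-\pi}_{\TV},\qquad
 \chi^2(t)=|G|\sum_{\sigma}\mu_t(\sigma)^2-1,
\]
so that $4d(t)^2\le\chi^2(t)$.

\begin{theorem}[Shuffles slower than the Rudvalis shuffle]\label{thm:slow}
There are absolute constants $c,C>0$ with the following property. For all large $n$, each of $\Sn$ and $\An$ has a generating pair $g,h$, with $h$ a transposition or a three-cycle, such that both shuffles
\begin{equation}\label{eq:walks}
 \tfrac12(\delta_g+\delta_{hg^{-1}})
 \qquad\text{and}\qquad
 \tfrac12\delta_{\mathrm{id}}
 +\tfrac18(\delta_g+\delta_{g^{-1}}+\delta_h+\delta_{h^{-1}})
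\end{equation}
satisfy
\[
 d(\lfloor cn^4\log n\rfloor)\longrightarrow1,\qquad
 d(\lceil Cn^4\log n\rceil)\longrightarrow0.
\]
For $\Sn$ with $n$ odd, the first is the vernier shuffle, and its lower bound holds for every $c<1/(16\pi^2)$.
\end{theorem}

The conjecture is therefore false whether one uses the two generators alone or the usual lazy symmetric walk.

\begin{theorem}[Worst-case mixing]\label{thm:upper}
Fix $k\ge2$ and $p>0$. There are $c,C>0$ such that the following holds for all large $n$ and every shuffle in which each move has probability at least $p$.
\begin{itemize}
\item[(a)] If two distinct moves agree outside a set of $k$ positions, then
\[
 \chi^2(t)\le Cn^2e^{-ct/n^4}\qquad(t\ge Cn^4\log n).
\]
\item[(b)] If all moves agree outside one set of $k$ positions, then
\[
 \chi^2(t)\le Cn^2e^{-ct/n^3}\qquad(t\ge Cn^3\log n).
\]
\end{itemize}
The mixing times are thus $O(n^4\log n)$ and $O(n^3\log n)$, respectively.
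\end{theorem}

Both orders are attained, the first by the lazy walk in~\eqref{eq:walks} and the second by the Rudvalis shuffle.

\begin{corollary}[Generating sets with one local generator]\label{cor:generators}
Suppose that a bounded number of permutations generate $\Sn$ or $\An$, and that one of them is nontrivial and has bounded support. The lazy symmetric walk has relaxation time $O(n^4)$ and mixing time $O(n^4\log n)$, and both bounds are optimal. The Cayley graph has diameter $O(n^{5/2}\log n)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:upper}(a) applies to the identity and the local generator. Each nontrivial eigenvalue $z$ satisfies $z^{2t}\le\chi^2(t)$, and letting $t\to\infty$ bounds the relaxation time. Optimality is proved in Proposition~\ref{prop:lower}.

By symmetry and Cauchy--Schwarz, $\bigl||G|\mu_{2t}(\sigma)-1\bigr|\le\chi^2(t)$. Hence $\mu_t(\sigma)\ge1/(2|G|)$ for all $\sigma\in G$ at some $t=O(n^4\log n)$. The Carne--Varopoulos inequality~\cite{Carne} states that $\mu_t(\sigma)\le2e^{-|\sigma|^2/(2t)}$, where $|\sigma|$ is word length. Thus $|\sigma|^2\le2t\log(4|G|)$.
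\end{proof}

\subsection{Why the exponent $4$ appears}
In a packet of size $m'$, give the $j$th position from the bottom the angle $j/m'$ modulo one. Both top positions have angle zero, so $h$ changes no angle. A vernier move turns each card through $\pm1/m$ or $\pm1/(m+1)$, with a common sign. The angle between two cards therefore changes by at most
\[
 \frac1m-\frac1{m+1}\sim\frac4{n^2}.
\]
The change has mean zero, so order $n^4$ steps are needed to randomize this angle. Summing over all cards supplies the logarithm.

In the upper bound, the exponent splits as $2+2$. The local random choices connect the deck on a time scale $T\le Cn^2$. Each such period does at least as much, up to a constant, as one sweep of adjacent transpositions, and order $n^2\log n$ sweeps suffice. In case (b) one can take $T=n$.

\subsection{Architecture of the proof}
Let $v$ be a vector in an irreducible representation whose norm decays slowly under the shuffle. We aim to show that every three-cycle nearly fixes $v$. A character computation in Section~\ref{sec:prelim} shows that this is impossible.

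Section~\ref{sec:merge} studies the times at which the local choice connects parts of the deck that were not yet connected. There are fewer than $n$ of these times, and the expected number remaining halves every $T$ steps. Conditioning on all other randomness leaves a connected network of local averaging operators.

Section~\ref{sec:transport} constructs a small alternating group from words of length $O(n)$. It then carries one point of a three-cycle through the network while the other two stay in the support of that group. Section~\ref{sec:L2} assembles the upper bound. Late stages of the network are discounted geometrically, which avoids losing a logarithm while waiting for complete connectivity.

Section~\ref{sec:lower} proves the lower bound and can be read independently. It uses Wilson's method~\cite{Wilson}, except that a worst-case bound on the increments is too weak here and is replaced by a time average.

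\section{Definitions, notation, and background}\label{sec:prelim}

\subsection{Walks and dissipation}
Permutations act on the left on $[n]$, and a deck $\sigma$ sends each card to its position. The walk is $X_t=s_{t-1}\cdots s_0$, where the $s_j$ are independent with law $\mu$. We write $S$ for the set of moves. For $n\ge5$, a measure is a shuffle exactly when its support generates $\Sn$ or $\An$ and contains an even permutation. Recall that a transitive group generated by transpositions is symmetric, and one generated by three-cycles is alternating.

We write $\sigma v$ for the action in a unitary representation. For a probability measure $\nu$ and $\bar v=\sum_\sigma\nu(\sigma)\sigma v$,
\begin{equation}\label{eq:variance}
 \norm v^2-\norm{\bar v}^2=\sum_\sigma\nu(\sigma)\norm{\sigma v-\bar v}^2.
\end{equation}
Constants $c,C$ may change from line to line. They depend only on $k$ and $p$, and $n$ is always large in terms of these.

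\subsection{Representations and partitions of $n$}
For $\lambda\vdash n$, let $V_\lambda$ be the irreducible representation of $\Sn$, let $d_\lambda$ be its dimension, and let $K_\lambda$ be the action of $\mu$ on it. With $\lambda'$ the conjugate partition, define the \emph{deficit}
\[
 r(\lambda)=n-\max(\lambda_1,\lambda_1').
\]
We use two standard bounds~\cite{Diaconis1988}:
\begin{equation}\label{eq:plancherel}
 \chi^2(t)\le(1-2p)^{2t}+\sum_{r(\lambda)\ge1}d_\lambda^2\norm{K_\lambda^t}^2,
 \qquad
 \sum_{r(\lambda)=r}d_\lambda^2\le\frac{2n^{2r}}{r!}.
\end{equation}
The first follows from Plancherel's formula. Its first term bounds the sign representation when $G=\Sn$, and is not needed when $G=\An$. The second follows by choosing the $r$ entries of a standard tableau outside its first row or column.

\begin{lemma}[Three-cycles detect the deficit]\label{lem:three}
For every $v\in V_\lambda$, some three-cycle $\tau$ satisfies $\norm{\tau v-v}^2\ge r(\lambda)\norm v^2/n$.
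\end{lemma}
\begin{proof}
The sum of all three-cycles acts as the scalar $\sum_b\operatorname{ct}(b)^2-\binom n2$, where $\operatorname{ct}(b)$ is the column minus the row of the box $b$. This is the standard formula obtained by summing the squares of the Jucys--Murphy elements~\cite{OV}.

Put $r=r(\lambda)$. By symmetry assume $\lambda_1=n-r$. The first row has contents $0,\ldots,n-r-1$. The $i$th remaining box in reading order has content of modulus at most $\min(i,n-r-1)\le(n-r-1+i)/2$. The scalar is therefore below its value for the trivial representation by at least
\[
 \frac34\sum_{j=n-r}^{n-1}j^2\ge\frac{3r}{4n}\sum_{j=0}^{n-1}j^2
 \ge\frac{3r}{4n}\cdot\frac{n(n-1)(n-2)}3.
\]
The last factor counts the three-cycles. So the average of $\norm{\tau v-v}^2$ is at least $3r\norm v^2/(2n)$.
\end{proof}

\subsection{An occupation bound}
\begin{lemma}[Time-averaged transition probabilities]\label{lem:green}
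Let $P$ be doubly stochastic, with all nonzero entries at least $p'$. If the communicating class of $x$ has at least $M$ states, then for all $y$ and $L\ge1$,
\[
 \frac1L\sum_{t<L}P^t(x,y)\le\frac1M+\frac M{p'L}.
\]
\end{lemma}
\begin{proof}
Restrict to the class, which is closed. Let $a=\sum_{t<L}P^t(x,\cdot)$, with values $a_1\ge a_2\ge\cdots$. For $j<M$, let $A$ consist of $j$ states with the largest values. The entries of $P$ from $A$ to $A^c$ and from $A^c$ to $A$ have the same sum, which is at least $p'$. Hence
\[
 p'(a_j-a_{j+1})\le a(A)-(aP)(A)\le1.
\]
Sum over $j<M$ and use $a_M\le L/M$.
\end{proof}

\subsection{A notation guide}
Sections~\ref{sec:merge}--\ref{sec:L2} assume the hypotheses of Theorem~\ref{thm:upper} and use the following objects.
\begin{center}
\begin{tabularx}{0.95\textwidth}{@{}p{0.12\textwidth}X@{}}
\toprule
Symbol & Meaning\\
\midrule
$\Delta,\ s_*$ & a set of $k$ positions and a move, such that another move agrees with $s_*$ outside $\Delta$.\\
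$S_*$ & all moves that agree with $s_*$ outside $\Delta$; in case (b), $S_*=S$.\\
$\nu$ & the law of $s_*^{-1}s$ given $s\in S_*$. It is supported on permutations of $\Delta$, charges the identity, and has all atoms at least $p$.\\
$V$ & the real functions on $[n]$ with sum zero, an irreducible $G$-module.\\
$W$ & the proper subspace of $V$ fixed by the support of $\nu$.\\
\bottomrule
\end{tabularx}
\end{center}

\section{Escape from a subspace and the merging network}\label{sec:merge}

\subsection{A quadratic escape bound}
For a subspace $Y\subseteq V$ and a move $s$, put
\[
 s\cdot Y=
 \begin{cases}
  s(Y\cap W)=s_*(Y\cap W),&s\in S_*,\\
  sY,&s\notin S_*.
 \end{cases}
\]
Let $Y_{t+1}=s_t\cdot Y_t$. Started at $V$, this chain describes the functions that are constant on each part of the deck connected so far.

No nonzero $Y$ satisfies $s\cdot Y=Y$ for every move. Such a subspace would lie in $W$ and be $G$-invariant.

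\begin{lemma}[Escape in quadratic time]\label{lem:escape}
For every initial subspace $Y$,
\[
 \sum_{t\ge0}\E_Y\dim Y_t\le\frac{n^2}{2p}\dim Y.
\]
\end{lemma}
\begin{proof}
Fix a horizon $L$ and put $\Phi(Y)=\sum_{t<L}\E_Y\dim Y_t$. This function takes finitely many values, and conditioning on the first move gives
\begin{equation}\label{eq:onestep}
 \Phi(Y)\le\dim Y+\sum_s\mu(s)\Phi(s\cdot Y).
\end{equation}
We have $Y_t=X_t(Y\cap B_t)$, where $B_t$ is the intersection of the spaces $X_j^{-1}W$ over $j<t$ with $s_j\in S_*$. In particular $B_t$ does not depend on $Y$. The dimension formula for $Y\cap B_t$ and $F\cap B_t$ gives
\begin{equation}\label{eq:supermodular}
 \Phi(Y)+\Phi(F)\le\Phi(Y\cap F)+\Phi(Y+F).
\end{equation}

For $0\le d<n$, let $F_d$ maximize $\Phi$ among subspaces of dimension $d$. Let $I_d$ be the set of $a\ge0$ for which $F_d$ maximizes $\Phi(Y)-a\dim Y$ among all subspaces. The $I_d$ are intervals, possibly empty, and they cover $[0,\infty)$. We claim that $I_d$ has length at most $d/p$ when $d\ge1$.

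Take $a'\le a$ in $I_d$ and write $F=F_d$. For $Y$ of dimension at most $d$, put $e=d-\dim(Y\cap F)$. Then $\dim(Y+F)\le d+e$, so
\[
 \Phi(Y\cap F)\le\Phi(F)-ae,\qquad
 \Phi(Y+F)\le\Phi(F)+a'e.
\]
By~\eqref{eq:supermodular}, $\Phi(Y)\le\Phi(F)-(a-a')e$. Apply this to each $Y=s\cdot F$. For at least one move $s\cdot F\ne F$, and then $e\ge1$. Now~\eqref{eq:onestep} gives $p(a-a')\le d$, as claimed.

The intervals with $d\ge1$ have total length less than $n^2/(2p)$. Hence the half-line $I_0$ contains $n^2/(2p)$, which says that $\Phi(Y)\le n^2\dim Y/(2p)$. Let $L\to\infty$.
\end{proof}

\begin{corollary}[Halving time]\label{cor:halving}
Put $T=\lceil n^2/p\rceil$ in case (a) and $T=n$ in case (b). Starting at $Y_0=V$,
\[
 \E\dim Y_{iT}\le n2^{-i}\qquad(i\ge0).
\]
\end{corollary}
\begin{proof}
The dimension is nonincreasing. In case (a), Lemma~\ref{lem:escape} gives $\E_Y\dim Y_T\le\frac12\dim Y$, and we iterate. In case (b), the recursion $Y_{t+1}=s_*(Y_t\cap W)$ is deterministic and preserves inclusion, so the spaces $Y_t$ decrease. They cannot stabilize at a nonzero space. Hence $Y_n=0$.
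\end{proof}

\subsection{Extracting a connected network}
A \emph{network} is a sequence of probability measures $\nu_1,\ldots,\nu_N$, with $N\le n$, whose supports together generate a transitive group. We require each $\nu_j$ to be supported on permutations of a $k$-element set $\Delta_j$, to charge the identity, and to have all atoms at least $p$.

For a vector $v$ in a unitary representation, put
\begin{equation}\label{eq:network}
 u_0=v,\qquad u_j=\sum_\sigma\nu_j(\sigma)\sigma u_{j-1},\qquad
 \delta_j=\bigl(\norm{u_{j-1}}^2-\norm{u_j}^2\bigr)^{1/2}.
\end{equation}
The network has \emph{cost at most $\eta$ at $v$} if
\begin{equation}\label{eq:cost}
 \sum_{j=1}^N\delta_j\le\eta
 \qquad\text{and}\qquad
 \sum_{l=1}^N\sum_{j\le l}\delta_j^2\le\eta^2.
\end{equation}

\begin{lemma}[A network of small cost]\label{lem:network}
Let $v_t=\E X_tv$, $D_t=\norm{v_t}^2-\norm{v_{t+1}}^2$, and $w_t=2^{-t/(2T)}$. Some network has cost at most $\eta$ at $v$, where
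\[
 \eta^2=45n\sum_{t\ge0}w_tD_t.
\]
\end{lemma}
\begin{proof}
Start at $Y_0=V$, and call $t$ a \emph{merging time} if $\dim Y_{t+1}<\dim Y_t$. Almost surely the chain reaches zero, through merging times $t_1<\cdots<t_N$ with $N<n$.

Put $\hat s_t=s_*$ at merging times and $\hat s_t=s_t$ otherwise. The chain $(Y_t)$ does not distinguish between elements of $S_*$. Thus $(\hat s_t)$ determines the merging times, and conditionally on $(\hat s_t)$ the elements $s_*^{-1}s_{t_j}$ are independent with law $\nu$.

Let $z_t=\hat s_{t-1}\cdots\hat s_0$, and let $\nu_j$ be the image of $\nu$ under $\sigma\mapsto z_{t_j}^{-1}\sigma z_{t_j}$. By induction,
\[
 z_t^{-1}Y_t=\bigcap_{t_j<t}z_{t_j}^{-1}W.
\]
Since $Y_t$ reaches zero, no nonzero element of $V$ is fixed by the supports of all the $\nu_j$. They therefore form a network.

If $j$ merging times precede $t$, the conditional expectation of $X_tv$ is $z_tu_j$. Jensen's inequality gives
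\[
 \E\sum_{t_j<t}\delta_j^2\le\norm v^2-\norm{v_t}^2=\sum_{i<t}D_i.
\]
Multiply by $w_{t-1}-w_t$ and sum over $t\ge1$ to obtain
\[
 \E\sum_jw_{t_j}\delta_j^2\le\sum_tw_tD_t.
\]
There are at most $\dim Y_{iT}$ merging times from $iT$ onward, so Corollary~\ref{cor:halving} also gives
\[
 \E\sum_jw_{t_j}^{-1}\le\sum_{i\ge0}2^{(i+1)/2}n2^{-i}\le5n.
\]
By Markov's inequality, in some realization both sums are at most three times these bounds. Their product is then at most $\eta^2$. The first inequality in~\eqref{eq:cost} follows from Cauchy--Schwarz. The second follows from $w_{t_j}/w_{t_l}\ge1$ for $j\le l$.
\end{proof}

\section{Producing and transporting three-cycles}\label{sec:transport}

\subsection{A small alternating group from short words}
A word in the moves and their formal inverses is \emph{balanced} if its exponents sum to zero.

\begin{lemma}[Local alternating group]\label{lem:local}
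There are an integer $R\le Cn$ and a set $\Pi_0$ of $2k+1$ positions such that every element of $\Alt(\Pi_0)$ is a balanced word of length at most $R$.
\end{lemma}
\begin{proof}
Choose $s\in S_*\setminus\{s_*\}$, put $h=s_*^{-1}s$, and fix $a\in\supp h$. For each $x$, choose a word $y_x$ of length less than $n$ taking $a$ to $x$, with $y_a$ empty. By Schreier's lemma, the elements $y_{s'x}^{-1}s'y_x$, for $s'\in S$ and $x\in[n]$, generate the stabilizer $G_a$. Each has length less than $2n$, and $G_a$ is transitive on $[n]\setminus\{a\}$.

We claim that if $A,B\subseteq[n]\setminus\{a\}$ have size at most $2k$, some product $y$ of boundedly many of these generators satisfies $yA\cap B=\emptyset$. Put $M=16k^2$. For each point of $A$, select at most $M$ generators under which its orbit has at least $M$ points. Run the walk that is uniform on all selected generators, for a uniformly random number of steps less than $L=2kM^3$. By Lemma~\ref{lem:green} with $p'=1/(2kM)$, it sends a given point of $A$ to a given point of $B$ with probability at most $2/M$. Since $4k^2\cdot2/M<1$, the claim follows.

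Take $A=B=\supp h\setminus\{a\}$. The supports of $h$ and $h'=yhy^{-1}$ then meet only in $a$, so
\[
 hh'h^{-1}h'^{-1}=(a\ \ ha)(h'a\ \ ha)
\]
is a three-cycle moving $a$. Applying the claim $k-1$ more times gives $k$ conjugates of this three-cycle whose supports pairwise meet only in $a$. They generate the alternating group on the union $\Pi_0$ of their supports.

This group has bounded order. Each of its elements is therefore a product of boundedly many conjugates of $h^{\pm1}$ by words of length $O(n)$. Such a product is balanced.
\end{proof}

\subsection{The transport inequality}
For a network, a vector $v$, and $A\subseteq[n]$, put
\[
 \deg(A)=\#\{j:\Delta_j\cap A\ne\emptyset\},\qquad
 \wt(A)=\sum_{j:\,\Delta_j\cap A\ne\emptyset}\delta_j.
\]

\begin{lemma}[Transport of a three-cycle]\label{lem:transport}
Suppose a network has cost at most $\eta$ at $v$. Let $|\Pi|=2k+1$ and $\alpha=\max_{\sigma\in\Alt(\Pi)}\norm{\sigma v-v}$. Then every three-cycle $\tau$ satisfies
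\[
 \norm{\tau v-v}\le C\bigl(\eta+n\wt(\Pi)+\alpha(1+\deg(\Pi))\bigr).
\]
\end{lemma}
\begin{proof}
We may assume $\eta>0$, by passing to a limit. With the notation~\eqref{eq:network}, define
\[
 e_j(\tau)=\bigl(\eta^2+\norm{\tau u_j-u_j}^2\bigr)^{1/2}.
\]

\paragraph{One conjugation.}
By~\eqref{eq:variance}, $\norm{\sigma u_{j-1}-u_j}\le\delta_j/\sqrt p$ for each atom $\sigma$ of $\nu_j$. Hence
\begin{equation}\label{eq:linear}
 |e_j(\sigma\tau\sigma^{-1})-e_{j-1}(\tau)|\le2\delta_j/\sqrt p.
\end{equation}
This includes the case $\sigma=\mathrm{id}$.

If $\supp\tau$ misses $\Delta_j$, then $\tau$ commutes with every atom of $\nu_j$. Applying~\eqref{eq:variance} to $(\tau-I)u_{j-1}$ gives
\[
 0\le e_{j-1}(\tau)^2-e_j(\tau)^2
 =\sum_\sigma\nu_j(\sigma)\norm{(\tau-I)(\sigma u_{j-1}-u_j)}^2
 \le4\delta_j^2.
\]
In that case the error is quadratic:
\begin{equation}\label{eq:quadratic}
 |e_j(\tau)-e_{j-1}(\tau)|\le2\delta_j^2/\eta.
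\end{equation}

Now let $\sigma$ be an atom of $\nu_l$ and $\tau'=\sigma\tau\sigma^{-1}$. Pass from $e_0(\tau)$ forward to $e_{l-1}(\tau)$, then to $e_l(\tau')$, and then backward to $e_0(\tau')$. By~\eqref{eq:linear} and~\eqref{eq:quadratic},
\begin{equation}\label{eq:conjugation}
 e_0(\tau')\le e_0(\tau)+\frac4\eta\sum_{j\le l}\delta_j^2
 +\frac2{\sqrt p}\bigl(\delta_l+\wt(\supp\tau)+\wt(\supp\tau')\bigr).
\end{equation}

\paragraph{Following a path.}
Let $x\notin\Pi$. By transitivity there are distinct points $x_0,\ldots,x_L=x$, with only $x_0$ in $\Pi$, such that $x_i=\sigma_ix_{i-1}$ for an atom $\sigma_i$ of some $\nu_{l_i}$. Both $x_{i-1}$ and $x_i$ lie in $\Delta_{l_i}$. In particular, each index occurs at most $k$ times among the $l_i$.

Let $E_i$ be the maximum of $e_0((x_i\,a\,b))$ over distinct $a,b\in\Pi\setminus\{x_i\}$. Then $E_0\le\eta+\alpha$.

If $\Delta_{l_i}$ misses $\Pi$, then $\sigma_i$ conjugates $(x_{i-1}\,a\,b)$ to $(x_i\,a\,b)$ for all $a,b$. Otherwise this still holds for one pair $a,b\in\Pi\setminus\Delta_{l_i}$. Every other pair is then reached by conjugating with $\Alt(\Pi)$, which changes $e_0$ by at most $2\alpha$. The second case occurs at most $k\deg(\Pi)$ times.

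Sum~\eqref{eq:conjugation} along the path. Using~\eqref{eq:cost}, $L\le n$, and $\sum_y\wt(\{y\})\le k\eta$, we get
\[
 E_L\le\eta+\alpha+4k\eta
 +\frac2{\sqrt p}\bigl(3k\eta+2n\wt(\Pi)\bigr)+2k\alpha\deg(\Pi).
\]
This proves the lemma for three-cycles with exactly two points in $\Pi$. It is immediate for those contained in $\Pi$.

Finally, fix distinct $a,b\in\Pi$ and any three-cycle $\tau$. The cycles $(x\,a\,b)$ with $x\in\supp\tau\setminus\{a,b\}$ generate an alternating group of order at most $60$ containing $\tau$. So $\tau$ is a product of at most $60$ of them.
\end{proof}

\section{A full-deck chi-square bound}\label{sec:L2}

\begin{proposition}[Contraction in each deficit sector]\label{prop:sector}
With $T$ as in Corollary~\ref{cor:halving}, for every $\lambda\vdash n$ and $t\ge0$,
\[
 \norm{K_\lambda^t}\le\exp\!\left(1-\frac{c\,r(\lambda)\,t}{n^2T}\right).
\]
\end{proposition}
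\begin{proof}
Assume $r=r(\lambda)\ge1$. For $v_0\in V_\lambda$, put $v_t=K_\lambda^tv_0$ and $D_t=\norm{v_t}^2-\norm{v_{t+1}}^2$. Take $R$ and $\Pi_0$ from Lemma~\ref{lem:local}, and let $t\ge R$. We write $\mathcal D_t(B)$ for any expression
\[
 \sum_{j\ge-R}b_jD_{t+j},\qquad b_j\ge0,\quad\sum_jb_j\le B,
\]
whose coefficients do not depend on $t$.

\paragraph{Balanced words.}
For each move $s$, equation~\eqref{eq:variance} gives
\[
 \norm{sv_j-v_{j+1}}=\norm{s^{-1}v_{j+1}-v_j}\le\sqrt{D_j/p}.
\]
Apply a balanced word $\sigma$ of length at most $R$ to $v_t$, one letter at a time. The time index changes by $\pm1$ at each letter and returns to $t$. The triangle inequality and Cauchy--Schwarz give $\norm{\sigma v_t-v_t}^2\le\mathcal D_t(R^2/p)$. Summing over $\Alt(\Pi_0)$,
\begin{equation}\label{eq:localcost}
 \alpha_0(t)^2:=\max_{\sigma\in\Alt(\Pi_0)}\norm{\sigma v_t-v_t}^2
 \le\mathcal D_t(Cn^2).
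\end{equation}

\paragraph{Placing the small alternating group.}
Since $\sum_jw_j\le4T$, Lemma~\ref{lem:network} supplies a network of cost at most $\eta$ at $v_t$, with $\eta^2\le\mathcal D_t(CnT)$. Fix this network.

Let $\ell$ be uniform on $\{0,\ldots,n^2-1\}$, let $X$ be a product of $\ell$ independent moves, and put $\Pi=X^{-1}\Pi_0$. Lemma~\ref{lem:green}, applied to one card with $M=n$ and $L=n^2$, gives $\Pp(x\in\Pi)\le C/n$ for every $x$. Therefore
\[
 \E\deg(\Pi)\le C,\qquad \E\wt(\Pi)\le C\eta/n.
\]
Also
\[
 \alpha:=\max_{\sigma\in\Alt(\Pi)}\norm{\sigma v_t-v_t}
 \le\alpha_0(t+\ell)+2\norm{Xv_t-v_{t+\ell}}.
\]
By~\eqref{eq:variance}, $\E\norm{Xv_t-v_{t+\ell}}^2\le\sum_{0\le j<n^2}D_{t+j}$. Together with~\eqref{eq:localcost}, this gives $\E\alpha^2\le\mathcal D_t(Cn^2)$.

By Markov's inequality, for some choice of $\Pi$ each of $\deg(\Pi)$, $\wt(\Pi)$ and $\alpha^2$ is at most four times its mean. Since $T\ge n$, Lemmas~\ref{lem:three} and~\ref{lem:transport} yield
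\[
 \frac rn\norm{v_t}^2\le\max_\tau\norm{\tau v_t-v_t}^2\le\mathcal D_t(CnT).
\]

\paragraph{Summing in time.}
We have $\sum_{t\ge0}D_t\le\norm{v_0}^2$, so
\[
 \sum_{t\ge R}\norm{v_t}^2\le\frac{Cn^2T}r\norm{v_0}^2.
\]
The norms $\norm{v_t}$ are nonincreasing. Thus $\norm{K_\lambda^{R+L}}\le1/e$ for $L=\lceil e^2Cn^2T/r\rceil$. Since $R+L=O(n^2T/r)$, submultiplicativity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $z=n^2e^{-2ct/(n^2T)}$. Proposition~\ref{prop:sector} and~\eqref{eq:plancherel} give
\[
 \chi^2(t)\le e^{-4pt}+2e^2\sum_{r\ge1}\frac{z^r}{r!}.
\]
For $t\ge Cn^2T\log n$ we have $z\le1$, and the sum is at most $2z$. Substitute the two values of $T$.
\end{proof}

\section{The vernier statistic and its noise}\label{sec:lower}

\subsection{Generators for every deck size}
Put $q=2$ for $G=\Sn$ and $q=3$ for $G=\An$. Write
\[
 n=m_1+(q-1)m_2,\qquad \gcd(m_1,m_2)=1,\qquad |m_1-m_2|\le4.
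\]
For $q=2$, use $(n\pm1)/2$ if $n$ is odd, $n/2\pm1$ if $4\mid n$, and $n/2\pm2$ otherwise. For $q=3$, write $n=3m_2+e$ and $m_1=m_2+e$. Take $e=\pm1$ if $3\nmid n$. Otherwise take $e=\pm3$, with the sign chosen so that $3\nmid m_2$.

Let $g$ have one cycle of length $m_1$. For $q=2$, the other points form a second cycle. For $q=3$, they form either one cycle of length $2m_2$ or two of length $m_2$, whichever makes $g$ even. Put $m(x)=m_1$ on the first cycle and $m(x)=m_2$ elsewhere.

Choose a base point $o$ on each cycle and define
\[
 f(g^jo)=e^{2\pi ij/m(o)}.
\]
The \emph{junction} $J=\{x:f(x)=1\}$ has $q$ points. Let $h$ be a $q$-cycle on $J$. Then
\begin{equation}\label{eq:f}
 f(hx)=f(x),\qquad
 f(g^{\pm1}x)=e^{\pm2\pi i/m(x)}f(x),\qquad
 \sum_xf(x)=0.
\end{equation}

\begin{lemma}[Generation]\label{lem:generation}
The pair $g,h$ generates $G$, and both measures in~\eqref{eq:walks} are shuffles.
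\end{lemma}
\begin{proof}
The element $g$ permutes the orbits of $H=\langle g^jhg^{-j}:j\in\mathbb Z\rangle$. Let $O$ be the orbit containing $J$. Both $g^{m_1}J$ and $g^{m_2}J$ meet $J$, so $g^{m_1}$ and $g^{m_2}$ preserve $O$. By coprimality, $gO=O$. Since $O$ meets every cycle of $g$, it is $[n]$.

Thus $H$ is transitive and generated by $q$-cycles, so $H=G$. Each measure in~\eqref{eq:walks} has an even move.
\end{proof}

For the rest of this section, $\mu$ is either measure in~\eqref{eq:walks} and all constants are absolute. For a function $u$ on positions, define
\[
 Z_u(\sigma)=\sum_x\overline{f(x)}\,f(\sigma x)\,u(\sigma x),\qquad Z=Z_1.
\]
Then $Z(\mathrm{id})=n$, while two-transitivity gives $\E_\pi|Z|^2=n^2/(n-1)$.

\subsection{A time-averaged variance estimate}
\begin{lemma}[Averaging over the junction]\label{lem:average}
Suppose $u$ is constant on the cycles of $g$ and $\sum_{x\in J}u(x)=0$. Then for every $t_0\ge0$,
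\[
 \frac1{n^4}\sum_{t_0\le t<t_0+n^4}\E|Z_u(X_t)|^2
 \le Cn\sqrt{\log n}\,\norm u_\infty^2.
\]
\end{lemma}
\begin{proof}
Assume $\norm u_\infty=1$ and put $m_0=\min(m_1,m_2)$. The sets $g^jJ$, for $0\le j<m_0$, are disjoint and cover all but $O(1)$ positions. Let
\[
 y=\prod_{0\le j<m_0}g^jh^{a_j}g^{-j},
\]
where the $a_j$ are uniform on $\{0,\ldots,q-1\}$, independent of each other and of the walk. After cancellation, $y$ is a word of length $O(n)$ in the moves and their inverses.

For a fixed deck $\sigma$,
\[
 Z_u(y\sigma)=\sum_x\overline{f(\sigma^{-1}x)}\,f(yx)u(yx).
\]
The contributions of the sets $g^jJ$ are independent and bounded. Each has mean $O(1/n)$, because $u$ sums to zero on $g^jJ$ and $f$ varies there by $O(1/n)$. Hence
\begin{equation}\label{eq:randomized}
 \E|Z_u(y\sigma)|^2\le Cn.
\end{equation}

It remains to remove $y$. Fix two cards, possibly equal, and let $Q_t$ be the joint law of their positions. Since $Q_{t+1}=\sum_s\mu(s)sQ_t$, Shannon entropy $H$ and relative entropy $D$ satisfy
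\[
 H(Q_{t+1})-H(Q_t)=\sum_s\mu(s)D(sQ_t\Vert Q_{t+1}).
\]
The entropy stays between $0$ and $2\log n$. Pinsker's inequality therefore gives
\[
 \sum_{t\ge0}\norm{sQ_t-Q_{t+1}}_{\TV}^2\le C\log n
\]
for every move $s$.

Let $\bar Q$ be the average of $Q_t$ over the stated window. Cauchy--Schwarz gives $\norm{s\bar Q-\bar Q}_{\TV}\le Cn^{-2}\sqrt{\log n}$, and the same bound holds for $s^{-1}$. Thus, for every value of $y$,
\[
 \norm{y\bar Q-\bar Q}_{\TV}\le Cn^{-1}\sqrt{\log n}.
\]
Now $|Z_u|^2$ is a sum of $n^2$ functions of two cards, each bounded by one. Replacing $X_t$ by $yX_t$ changes its time-averaged mean by at most $Cn\sqrt{\log n}$. Apply~\eqref{eq:randomized}.
\end{proof}

\subsection{The lower bound}
Every move has the form $h^ag^\xi$ with $\xi\in\{-1,0,1\}$, and the law of $\xi$ is symmetric. Define
\[
 \omega=\frac1q\sum_{x\in J}\frac{2\pi}{m(x)},\qquad
 \phi(x)=\frac{2\pi}{m(x)}-\omega,\qquad
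 \kappa=\frac1q\sum_{x\in J}\phi(x)^2,\qquad
 \gamma=\frac\kappa2\,\E\xi^2.
\]
Then $\gamma\asymp n^{-4}$. Both $\phi$ and $\psi=\phi^2-\kappa$ satisfy the hypotheses of Lemma~\ref{lem:average}, with $\norm\phi_\infty=O(n^{-2})$ and $\norm\psi_\infty=O(n^{-4})$.

\begin{proposition}[Persistence of the vernier statistic]\label{prop:lower}
For every fixed $\varepsilon\in(0,1)$,
\[
 d\!\left(\left\lfloor(1-\varepsilon)\frac{\log n}{2\gamma}\right\rfloor\right)
 \longrightarrow1.
\]
The lazy walk has relaxation time at least $cn^4$.
\end{proposition}
\begin{proof}
Let $\xi_t$ be the exponent of $g$ in $s_t$. Remove the common rotation by setting
\[
 \zeta_t=e^{-i\omega(\xi_0+\cdots+\xi_{t-1})},\qquad U_t=\zeta_tZ(X_t).
\]
By~\eqref{eq:f}, $U_{t+1}=\zeta_tZ_{\exp(i\xi_t\phi)}(X_t)$. Expanding the exponential to second order gives
\[
 U_{t+1}=(1-\gamma)U_t+M_t+A_t,
\]
where
\[
 M_t=i\xi_t\zeta_tZ_\phi(X_t)-\frac\kappa2(\xi_t^2-\E\xi^2)U_t,
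 \qquad |A_t|\le|Z_\psi(X_t)|+Cn^{-5}.
\]
The $M_t$ are martingale differences.

Put $\theta_j=(1-\gamma)^{t-1-j}$ for $j<t$. Split the sums below into windows of length $n^4$. The weights decay geometrically from one window to the next, so Lemma~\ref{lem:average} and $|U_j|\le n$ give
\[
 \sum_{j<t}\theta_j\E|M_j|^2\le Cn\sqrt{\log n},\qquad
 \sum_{j<t}\theta_j\E|A_j|^2\le Cn^{-3}\sqrt{\log n}.
\]
Use orthogonality for $\sum_j\theta_jM_j$. For $\sum_j\theta_jA_j$, use Cauchy--Schwarz and $\sum_j\theta_j\le1/\gamma$. We obtain, uniformly in $t$,
\[
 \E\bigl|U_t-(1-\gamma)^tn\bigr|^2\le Cn\sqrt{\log n}.
\]

At the stated time, $(1-\gamma)^tn\ge\frac12n^{(1+\varepsilon)/2}$. Since $|U_t|=|Z(X_t)|$, the event $\{|Z|\ge n^{1/2+\varepsilon/4}\}$ has probability $1-o(1)$ under $\mu_t$ and $o(1)$ under $\pi$.

For the relaxation time, fix distinct cards $x,y$ and test with $\sigma\mapsto f(\sigma x)\overline{f(\sigma y)}$. Its stationary variance is $1-(n-1)^{-2}$, and each move changes it by $O(n^{-2})$.
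\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
The lower bounds follow from Lemma~\ref{lem:generation} and Proposition~\ref{prop:lower}. For the vernier shuffle,
\[
 \gamma=\frac{\pi^2}{2m^2(m+1)^2}\sim\frac{8\pi^2}{n^4},
\]
which gives the constant $1/(16\pi^2)$.

For the lazy walk, apply Theorem~\ref{thm:upper}(a) to the moves $\mathrm{id}$ and $h$. For the two-move walk, apply it to $\mu_2$. The moves of $\mu_2$ include $h$ and $ghg^{-1}$, which are distinct and agree outside at most six positions.
\end{proof}

\section{Consequences, comparison with earlier work, and open problems}

\subsection{What the theorems add to the classical picture}
The moves $g$ and $hg$ agree outside a bounded set. Whenever they define a shuffle, it mixes in $O(n^3\log n)$ steps by Theorem~\ref{thm:upper}(b). Replacing $hg$ by $hg^{-1}$ raises the mixing time to order $n^4\log n$. A random direction of rotation can therefore cost a full factor of $n$. For the classical generators $(1\,2)$ and $(1\,2\cdots n)$ it costs only a constant, so that example does not reveal the effect.

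\subsection{Relation to earlier methods}
Angel, Peres and Wilson~\cite{APW} showed that the arithmetic of two cycle lengths governs one-card relaxation in the overlapping cycles shuffle. The vernier shuffle combines such a near-resonance with a random direction. Removing the rotation from a complex statistic is Wilson's device~\cite{Wilson}. Replacing an observable by a local average, with the error controlled by entropy production, is familiar from hydrodynamic limits~\cite{GPV}.

Our starting point for the upper bound was the endpoint inequality of~\cite{Jiang}, which controls an interchange energy by the losses in one cyclic sweep of projections. A related principle is the detectability lemma; see~\cite{AAV}. Lemma~\ref{lem:transport} treats networks with arbitrary geometry, unbounded degrees, and arbitrary local permutations. Lemma~\ref{lem:escape} finds such a network when there is no deterministic sweep. Its proof uses the standard parametric maximization of a supermodular function that underlies Harder--Narasimhan filtrations.

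The commutator in Lemma~\ref{lem:local} is classical and also drives~\cite{BBS}. The separation claim there is a quantitative form of the lemma in~\cite{BBMN}.

\subsection{What remains open}
We have not proved cutoff for the vernier shuffle. Proposition~\ref{prop:lower} suggests that it occurs at $n^4\log n/(16\pi^2)$.

Nor have we proved an upper bound for shuffles with no local choice. Any polynomial bound would imply Babai's diameter conjecture for bounded generating sets of $\An$. It is conjectured that these diameters are at most quadratic; see~\cite{EMST}. By the diameter bound on the spectral gap~\cite{DSC}, this would make $n^4$ the exact worst-case order of the relaxation time for the lazy symmetric walk on \emph{any} bounded generating set. We propose $O(n^4\log n)$ as the corrected form of Diaconis's conjecture. Theorem~\ref{thm:upper}(a) proves it whenever two moves differ in a bounded number of positions.

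\begin{thebibliography}{99}
\bibitem{APW} O.~Angel, Y.~Peres and D.~B. Wilson, Card shuffling and Diophantine approximation, \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{AAV} A.~Anshu, I.~Arad and T.~Vidick, Simple proof of the detectability lemma and spectral gap amplification, \emph{Phys. Rev. B} 93 (2016).
\bibitem{BBS} L.~Babai, R.~Beals and \'A.~Seress, On the diameter of the symmetric group: polynomial bounds, \emph{Proc. 15th ACM--SIAM SODA} (2004).
\bibitem{BBMN} B.~J. Birch, R.~G. Burns, S.~O. Macdonald and P.~M. Neumann, On the orbit-sizes of permutation groups containing elements separating finite subsets, \emph{Bull. Austral. Math. Soc.} 14 (1976).
\bibitem{Carne} T.~K. Carne, A transmutation formula for Markov chains, \emph{Bull. Sci. Math.} 109 (1985).
\bibitem{Diaconis1988} P.~Diaconis, \emph{Group Representations in Probability and Statistics}, IMS, 1988.
\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste, Comparison techniques for random walk on finite groups, \emph{Ann. Probab.} 21 (1993).
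\bibitem{DF} J.~R. Driscoll and M.~L. Furst, Computing short generator sequences, \emph{Inform. and Comput.} 72 (1987).
\bibitem{EMST} S.~Eberhard, E.~Maini, L.~Sabatini and G.~Tracey, Diameter bounds for arbitrary finite groups and applications, arXiv:2604.15303.
\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou and S.~R.~S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988).
\bibitem{HS} H.~A. Helfgott and \'A.~Seress, On the diameter of permutation groups, \emph{Ann. of Math.} 179 (2014).
\bibitem{HSZ} H.~A. Helfgott, \'A.~Seress and A.~Zuk, Random generators of the symmetric group: diameter, mixing time and spectral gap, \emph{J. Algebra} 421 (2015); arXiv:1311.6742.
\bibitem{Hildebrand} M.~Hildebrand, \emph{Rates of Convergence of Some Random Processes on Finite Groups}, Ph.D. thesis, Harvard University, 1990.
\bibitem{Jiang} Y.~Jiang, Cutoff and a Gaussian-shift profile for the Rudvalis shuffle, arXiv preprint, 2026.
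\bibitem{McKenzie} P.~McKenzie, Permutations of bounded degree generate groups of polynomial diameter, \emph{Inform. Process. Lett.} 19 (1984).
\bibitem{OV} A.~Okounkov and A.~Vershik, A new approach to representation theory of symmetric groups, \emph{Selecta Math.} 2 (1996).
\bibitem{Wilson} D.~B. Wilson, Mixing time of the Rudvalis shuffle, \emph{Electron. Commun. Probab.} 8 (2003).
\end{thebibliography}

\end{document}
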